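\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cG{\mathcal{G}}
\newcommand{\ud}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Localization for free fermions in disguise with random couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Fendley's spin chain of free fermions in disguise, and its extension to $(p+1)$-spin interactions, with independent random couplings. The spectrum of this chain is given by the zeros of a polynomial that satisfies a recurrence relation of order $p+1$, but its local terms are not bilinear in fermions. We prove that the conserved quantities attached to the zeros are exponentially localized in operator norm, however weak the disorder. Away from criticality this leads to a Lieb-Robinson bound with zero velocity. At criticality we show that the light cone has width $O(\log^2 t)$. In both cases the energy that crosses a bond stays bounded for all time.
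\end{abstract}

\section{Introduction}

\subsection{Free fermions in disguise}

Fix an integer $p\ge1$ and put $q=p+1$. On a chain of spins $\frac12$ indexed by $\Z$ let $h_m=\sigma^x_m\sigma^z_{m+1}\cdots\sigma^z_{m+p}$. These are Hermitian operators with $h_m^2=1$. We call $m$ and $m'$ \emph{neighbors} if $0<|m-m'|\le p$. The operators $h_m$ and $h_{m'}$ anticommute if $m$ and $m'$ are neighbors, and they commute otherwise. For a finite interval $I\subset\Z$ and real couplings $b_m$ the Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{m\in I}\eta_m,\qquad \eta_m=b_mh_m .
\end{equation}
For $p=1$ this is a form of the transverse field Ising chain. The case $p=2$ is due to Fendley \cite{Fe} and the general case to Alcaraz and Pimenta \cite{AP}.

Write $a_m=b_m^2$. A set is \emph{independent} if it contains no pair of neighbors. Define
\begin{equation}\label{eq:PT}
P_I(x)=\sum_{S}\prod_{m\in S}(-xa_m),\qquad
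T(u)=\sum_S\prod_{m\in S}(-u\eta_m),
\end{equation}
with sums over the independent subsets of $I$. Let $x_k$ be the zeros of $P_I$ and let $\varepsilon_k=x_k^{-1/2}$. The solution of the model \cite{AP,ECF,Fe} provides commuting Hermitian operators $N_k$ with $N_k^2=1$ such that
\begin{equation}\label{eq:modes}
T(u)=\prod_k(1-u\varepsilon_kN_k),\qquad H=\sum_k\varepsilon_kN_k .
\end{equation}
We refer to the $N_k$ as the \emph{modes}. Thus the spectrum is that of free fermions. For $p\ge2$, however, no Jordan-Wigner transformation turns the $h_m$ into fermion bilinears \cite{ECF}.

\subsection{Random couplings}

The question of what disorder does to this chain goes back to \cite{Fe}. Alcaraz, Hoyos and Pimenta \cite{AHP} studied it numerically and by a strong disorder renormalization group. They predicted the location of the critical points, together with the relation $\text{length}\sim\log^2(\text{time})$ at these points, as in Fisher's theory of the random Ising chain \cite{Fi}. Their work concerns low energy properties. Exact results on the time evolution are available for selected observables \cite{SBPV,VMP}.

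Much more is known for chains that have a Jordan-Wigner transformation. For the XY chain in a random field, a logarithmic light cone is due to Burrell and Osborne \cite{BO}, and a Lieb-Robinson bound with zero velocity to Hamza, Sims and Stolz \cite{HSS}. These proofs express every local observable in fermions that evolve under a random Jacobi matrix. That step is not available for \eqref{eq:H}, which has only about $|I|/q$ modes. For interacting chains there are results at strong disorder, or in energy intervals at the bottom of the spectrum, see \cite{EK,Im} and the survey \cite{Hu}.

\subsection{Aim of this paper}

We prove that \eqref{eq:H} is dynamically localized for every $p$. The estimates hold in operator norm on the full Hilbert space, for arbitrary observables and for any strength of the disorder. We know of no earlier proof of localization for $p\ge2$.

The main step is a deterministic inequality, Proposition \ref{prop:tail}. It bounds the part of $N_k$ that starts at a given site by a ratio of solutions of the recurrence relation for $P_I$. The gap between the two largest growth rates of this recurrence then plays the role of the Lyapunov exponent.

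\section{Statement of main results}

We make the following assumption throughout.
\begin{itemize}
\item[(A)] The $b_m$ are independent. The law of $a_m$ depends only on $m$ modulo $q$, and it has a bounded density supported in an interval $[a_-,a_+]\subset(0,\infty)$.
\end{itemize}
We write $H_M$ for \eqref{eq:H} with $I=[-qM+1,qM]$. The letters $C$ and $c$ denote positive constants that depend only on $p$ and on the laws of the couplings.

\subsection{Localization of the modes}

For an integer $L\ge0$, let $d_k(L)$ be the distance in operator norm from $N_k$ to the set of operators that are supported either in $(0,\infty)$ or in $(-\infty,L+p]$. So $d_k(L)$ is small unless $N_k$ acts appreciably on both sides of $[1,L+p]$.

\begin{theorem}\label{th:modes}
For all $M$, $L$ and $0<\varepsilon\le\frac12$, the modes of $H_M$ satisfy
\[
\E\sum_{k:\ \varepsilon_k\ge\varepsilon}d_k(L)\le C\varepsilon^{-C}\exp\left(-\frac{cL}{\log^2\varepsilon}\right).
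\]
\end{theorem}

\subsection{Lieb-Robinson bounds}

Since the couplings are bounded, the norm limit $\tau_t(A)=\lim_{M\to\infty}e^{itH_M}Ae^{-itH_M}$ exists for every local observable $A$, see \cite[Section 6.2]{BR}. For $0<t\le\infty$ define
\[
\Lambda(t,L)=\sup\|[\tau_s(A),B]\| .
\]
The supremum is over real $s$ with $|s|\le t$, and over local observables of norm at most one with $A$ supported in $(-\infty,0]$ and $B$ supported in $(L+p,\infty)$. There is no restriction on the sizes of the supports.

\begin{theorem}\label{th:cone}
For all $t\ge3$ and $L\ge1$,
\[
\E\,\Lambda(t,L)\le C\exp\left(-c\min\left\{\frac{L}{\log^2t},\,L^{1/3}\right\}\right).
\]
\end{theorem}

We call the chain \emph{noncritical} if the maximum of $\E\log a_r$ over $r=1,\ldots,q$ is attained for exactly one $r$. In that case there is a bound that is uniform in time.

\begin{theorem}\label{th:zero}
If the chain is noncritical, then $\E\,\Lambda(\infty,L)\le Ce^{-cL}$ for all $L\ge1$.
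\end{theorem}

\subsection{Energy transport}

Our last result holds at criticality as well. Let $H_M^-$ be the sum of the terms of $H_M$ with $m\le0$.

\begin{theorem}\label{th:energy}
For all $M$,
\[
\E\sup_{t\in\R}\left\|e^{itH_M}H_M^-e^{-itH_M}-H_M^-\right\|\le C .
\]
\end{theorem}

In particular, the time averaged energy current through a bond tends to zero for every initial state.

\subsection{Phase diagram and critical behavior}

For $p=2$, the laws excluded from Theorem \ref{th:zero} are those on the three transition lines predicted in \cite{AHP}. These lines meet in a multicritical point, which includes the case of identically distributed couplings. Theorem \ref{th:zero} therefore covers the gapless Griffiths phases. On the transition lines and at the multicritical point, Theorem \ref{th:cone} gives the predicted scale $\log^2t$ as an upper bound. We do not prove a matching lower bound. Assumption (A) also excludes the case, considered in \cite{AHP}, in which only some of the $q$ sublattices are random.

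\subsection{Overview of the rest of the paper}

Section \ref{sec:paths} contains the expansion of the modes in paths, and Section \ref{sec:tail} the deterministic inequality. In Section \ref{sec:random} we estimate the solutions of the random recurrence relation. The four theorems are proved in Section \ref{sec:proofs}.

Multiplying all couplings by a constant only changes the units of time and energy. We assume from now on that $a_+\le2^{-p-3}$.

\section{Preliminaries on paths and modes}\label{sec:paths}

The material of this section is largely known. The Krylov space of an edge operator is used in \cite{CEM,Fe}, expansions in induced paths are developed in \cite{CEM,FPV,REC}, and the reality of the zeros is an instance of the theorem of Chudnovsky and Seymour \cite{CS}. We give proofs in the form that we need.

\subsection{Recurrence relations}

Let $I=[\alpha,\beta]$. We write $P=P_I$, $F_m=P_{[\alpha,m]}$ and $G_m=P_{[m,\beta]}$, where the polynomial of an empty interval is $1$. Then
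\begin{equation}\label{eq:rec}
F_m=F_{m-1}-xa_mF_{m-q},\qquad G_m=G_{m+1}-xa_mG_{m+q},\qquad m\in I .
\end{equation}
The relations between the $h_m$ are invariant under reflection of $\Z$. Every statement in Sections \ref{sec:paths}--\ref{sec:random} therefore has a mirror image, in which $F$ and $G$ are exchanged.

\begin{lemma}\label{lem:generic}
We have $P(x)>0$ for $0\le x\le4$. Almost surely, $P$ has no zero in common with $F_{\beta-1}$ or with $G_{\alpha+1}$.
\end{lemma}

\begin{proof}
For $0\le x\le4$ we get $F_m\ge F_{m-1}/2>0$ by induction, because $xa_mF_{m-q}\le4a_+2^pF_{m-1}\le F_{m-1}/2$.

Next we show by induction on $m$ that almost surely $F_m$ and $F_j$ have no common zero for $j>m$. This is clear for $m<\alpha$. Otherwise fix $a_\alpha,\ldots,a_m$ such that $F_{m-p}$ and $F_m$ have no common zero, and let $F_m(x)=0$. Then $F_j(x)$ is a polynomial in $a_{m+1},\ldots,a_j$ in which the monomial $a_{m+1}$ has coefficient $-xF_{m-p}(x)\neq0$. Hence $F_j(x)\ne0$ almost surely. The statement about $G_{\alpha+1}$ is the mirror image.
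\end{proof}

We work on this event of probability one from now on.

\subsection{Paths}

A \emph{path} is a nonempty set $\pi=\{m_1<\cdots<m_n\}\subset I$ with $m_{i+1}-m_i\le p$ and $m_{i+2}-m_i>p$ for all $i$. We write $\pi_-=m_1$, $\pi_+=m_n$ and
\[
\eta_\pi=\eta_{m_1}\cdots\eta_{m_n},\qquad W(\pi)=\prod_{m\in\pi}xa_m .
\]
The operator $\eta_\pi$ is Hermitian if $|\pi|$ is odd. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ be the inner product and norm given by the normalized trace. Products of the $h_m$ over different sets are orthogonal. With $x=u^2$ put
\[
R_m(u)=\sum_{\pi_-=m}u^{|\pi|-1}G_{\pi_++q}\,\eta_\pi,\qquad
S_m=\sum_{\pi_-=m}W(\pi)\,G_{\pi_++q}^2 ,
\]
so that $S_m=x\|R_m(u)\|_2^2$ for real $u$. Finally, let $\cL_mX=\frac12[X,\sum_{v\in I,\,v>m}\eta_v]$. The map $\cL_m$ is self-adjoint for $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lem:resolvent}
We have
\begin{equation}\label{eq:resolvent}
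(1-u\cL_m)R_m(u)=G_{m+1}\,\eta_m .
\end{equation}
For fixed $m$, every Hermitian $X$ in the linear span of the operators $R_m(u)$ satisfies $\|X\|=\|X\|_2$.
\end{lemma}

\begin{proof}
The operator $\frac12[\eta_\pi,\eta_v]$ equals $\eta_\pi\eta_v$ if $v$ has an odd number of neighbors in $\pi$, and it vanishes otherwise. A site has at most two neighbors in $\pi$ on each side. For $v>\pi_-$ this leaves three cases with an odd number.
\begin{itemize}
\item[(i)] $v=\pi_+$. Then $\eta_\pi\eta_v=a_v\eta_{\pi\setminus\{v\}}$.
\item[(ii)] $v>\pi_+$ and $\pi\cup\{v\}$ is a path. Then $\eta_\pi\eta_v=\eta_{\pi\cup\{v\}}$.
\item[(iii)] $v\notin\pi$ has exactly three neighbors $m_{i-1},m_i,m_{i+1}$ in $\pi$.
\end{itemize}
In case (iii), replacing $m_i$ by $v$ gives a path $\pi'$ with the same endpoints and the same size. The pair $(\pi',m_i)$ is again of type (iii), and $\eta_{\pi'}\eta_{m_i}=-\eta_\pi\eta_v$. So these terms cancel in $\cL_mR_m(u)$.

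If $j'<j$ are the last two sites of $\pi$, then the coefficient of $\eta_\pi$ on the left of \eqref{eq:resolvent} is
\[
u^{|\pi|-1}\Big(G_{j+q}-G_{j'+q}-x\sum_{v\in I\cap[j'+q,\,j+p]}a_vG_{v+q}\Big),
\]
which is zero by \eqref{eq:rec}. The coefficient of $\eta_m$ is $G_{m+q}-x\sum_{v\in I\cap(m,m+p]}a_vG_{v+q}=G_{m+1}$. This proves \eqref{eq:resolvent}.

Let $\cV$ be the span of the operators $\cL_m^n\eta_m$, $n\ge0$. Expanding \eqref{eq:resolvent} at $u=0$ shows that $\cV$ contains every $R_m(u)$, and that it consists of combinations of the $\eta_\pi$ with $\pi_-=m$. Such an $\eta_\pi$ anticommutes with $\eta_m$ unless $\pi=\{m\}$. Hence the anticommutator $\{\eta_m,X\}$ is a scalar for every $X\in\cV$. Since $\cL_m$ is a derivation, induction gives that $\{\cL_m^n\eta_m,X\}=(-1)^n\{\eta_m,\cL_m^nX\}$ is a scalar too. Thus $X^2$ is a scalar for every $X\in\cV$, and the last statement follows.
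\end{proof}

\begin{lemma}\label{lem:zeros}
The zeros of $P$ are simple and lie in $(4,\infty)$. At each of them
\begin{equation}\label{eq:wronskian}
S_\alpha+G_{\alpha+1}^2=-2xP'G_{\alpha+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:resolvent} with $u=1/z$,
\[
f(z):=z-\langle\eta_\alpha,(z-\cL_\alpha)^{-1}\eta_\alpha\rangle=\frac{zP(z^{-2})}{G_{\alpha+1}(z^{-2})} .
\]
Since $\cL_\alpha$ is self-adjoint, $f$ has no non-real zeros. By Lemma \ref{lem:generic} the zeros of $P$ then lie in $(4,\infty)$. For real $z$ off the spectrum of $\cL_\alpha$ we have $f'(z)=1+\|(z-\cL_\alpha)^{-1}\eta_\alpha\|_2^2$. Hence $f'=1+S_\alpha/G_{\alpha+1}^2$ as rational functions. At a zero of $P$ also $f'=-2xP'/G_{\alpha+1}$. This gives \eqref{eq:wronskian}, and in particular $P'\neq0$ there.
\end{proof}

\subsection{The modes}

\begin{lemma}\label{lem:modes}
There are commuting Hermitian involutions $N_k$ that satisfy \eqref{eq:modes}. With all polynomials evaluated at $x=x_k$, they are given by
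\begin{equation}\label{eq:Nk}
N_k=-\frac{\varepsilon_k}{P'}\,Y,\qquad
Y=\sum_{|\pi|\text{ odd}}x^{(|\pi|-1)/2}F_{\pi_--q}\,G_{\pi_++q}\,\eta_\pi .
\end{equation}
\end{lemma}

\begin{proof}
Expand $T(u)T(v)$ as a sum over pairs $(S,S')$ of independent sets. The connected components of $S\triangle S'$ contain no three mutual neighbors, so they are paths. The sites of a component $\pi$ belong alternately to $S$ and $S'$, and there are two ways to do this. The two contributions cancel if $|\pi|$ is even. If $|\pi|$ is odd they add up to the factor $-(u+v)(-uv)^{(|\pi|-1)/2}\eta_\pi$. Each site $m\in S\cap S'$ contributes $uva_m$, and has no neighbor in $S\triangle S'$. It follows that $T(u)T(v)$ is symmetric in $u$ and $v$, and that
\begin{equation}\label{eq:TT}
T(-u)T(v)=P(uv)-(v-u)Y(uv)+O((v-u)^2).
\end{equation}
So the coefficients of $T$ are commuting Hermitian operators, and $T(-u)T(u)=\prod_k(1-u^2\varepsilon_k^2)$. On a joint eigenspace $T(u)$ must equal $\prod_k(1-u\varepsilon_kn_k)$ with signs $n_k$. These signs define $N_k$, and \eqref{eq:modes} follows. Now \eqref{eq:TT} gives $T(u)^{-1}T'(u)=(uP'(u^2)-Y(u^2))/P(u^2)$. The part that is even in $u$ yields
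\[
\frac{Y(x)}{P(x)}=\sum_k\frac{\varepsilon_kN_k}{1-x\varepsilon_k^2},
\]
and \eqref{eq:Nk} is obtained by taking the residue at $x_k$.
\end{proof}

Let $N_{k,m}$ be the sum of the terms of $N_k$ in \eqref{eq:Nk} with $\pi_-=m$, and let $\widetilde N_{k,m}$ be the sum of those with $\pi_+=m$. With $u=1/\varepsilon_k$ we have
\[
N_{k,m}=-\frac{\varepsilon_kF_{m-q}}{2P'}\big(R_m(u)+R_m(-u)\big).
\]
This operator is Hermitian, so by Lemma \ref{lem:resolvent}
\begin{equation}\label{eq:Nkm}
\|N_{k,m}\|^2=\|N_{k,m}\|_2^2\le\frac{F_{m-q}^2S_m}{x^2P'^2},\qquad x=x_k .
\end{equation}

\section{A deterministic bound for the modes}\label{sec:tail}

The right-hand side of \eqref{eq:Nkm} involves all couplings. We now replace it by a quantity that involves only the couplings to the left of a site of our choice.

\subsection{An auxiliary lemma}

For $m\le j$ in $I$, let $\Pi(m,j)$ be the sum of $W(\pi)$ over the paths with $\pi_-=m$ and $\pi_+=j$. There is at least one such path, so $\Pi(m,j)>0$ for $x>0$. Part (a) of the next lemma is a Christoffel-Darboux identity of the kind studied by Bencs \cite{Be}.

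\begin{lemma}\label{lem:Pi}
Let $x\ge4$ and let $i\le m\le j$ be sites of $I$. Then
\begin{itemize}
\item[\rm(a)] $\Pi(m,j)=P_{[m+1,j]}P_{[m,j-1]}-P_{[m,j]}P_{[m+1,j-1]}$,
\item[\rm(b)] $\Pi(\alpha,m)S_m\le x^2S_\alpha$,
\item[\rm(c)] $\Pi(i,j)\le C\,\Pi(i,m)\Pi(m,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The case $m=j$ is immediate. For $m<j$, write both products as sums over pairs $(S,S')$. Exchange $S$ and $S'$ on the component of $S\triangle S'$ that contains $m$, if there is one. This matches the terms of the two products, except for those in which that component also contains $j$. In such a term $S\cup S'$ is a path $\pi$ from $m$ to $j$. If $|\pi|$ is even, it occurs once in the first product, with weight $W(\pi)$. If $|\pi|$ is odd, it occurs once in the second product, with weight $-W(\pi)$.

(b) Let $\pi_1$ be a path from $\alpha$ to $m$ and let $\pi_2$ be a path that starts at $m$. If $\pi_1\cup\pi_2$ is a path, call it $\pi$. If not, then the sites just before and just after $m$ are neighbors, and $\pi=(\pi_1\cup\pi_2)\setminus\{m\}$ is a path. In both cases $\pi$ starts at $\alpha$, ends where $\pi_2$ ends, and determines $(\pi_1,\pi_2)$. Moreover $W(\pi_1)W(\pi_2)\le x^2W(\pi)$.

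(c) Let $\pi$ be a path from $i$ to $j$. Take $(\pi\cap[i,m])\cup\{m\}$, and if its last three sites are mutual neighbors, remove the middle one. The result is a path $\pi_1$ from $i$ to $m$. In the same way we get a path $\pi_2$ from $m$ to $j$. Each pair $(\pi_1,\pi_2)$ arises from at most $2q^2$ paths $\pi$, and $W(\pi_1)W(\pi_2)\ge a_-^2W(\pi)$.
\end{proof}

\subsection{The bound}

For $m<j$ in $I$ and $x\ge4$ define
\begin{equation}\label{eq:g}
g(m,j;x)=x\,\Pi(m,j-1)^{1/2}\left|\frac{F_{m-q}}{F_{j-1-q}}\right| ,
\end{equation}
with $g=\infty$ if the denominator vanishes. For fixed $x$ this depends only on the couplings $a_v$ with $v<j$.

\begin{proposition}\label{prop:tail}
For all $k$ and all $m<j$ in $I$ we have $\|N_{k,m}\|\le Cg(m,j;x_k)$.
\end{proposition}

\begin{proof}
Put $i=j-1$ and $x=x_k$. By \eqref{eq:wronskian} and Lemma \ref{lem:Pi}(b),
\[
\Pi(\alpha,m)S_m\le2x^3|P'G_{\alpha+1}| .
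\]
In the mirror image of \eqref{eq:wronskian} we keep only the paths that start at $i$. This gives
\[
F_{i-q}^2\,\Pi(i,\beta)\le2x|P'F_{\beta-1}| .
\]
Since $P(x)=0$, parts (a) and (c) of Lemma \ref{lem:Pi} show that
\[
G_{\alpha+1}F_{\beta-1}=\Pi(\alpha,\beta)\le C\,\Pi(\alpha,m)\Pi(m,i)\Pi(i,\beta).
\]
Multiplying the first two inequalities and using the third, we find $F_{i-q}^2S_m\le Cx^4P'^2\,\Pi(m,i)$. The proposition now follows from \eqref{eq:Nkm}.
\end{proof}

\section{Analysis of the random recurrence relation}\label{sec:random}

In this section $x\ge4$ is not random and $I=[-qM+1,qM]$. We estimate $g$ by means of fractional moments, an idea that goes back to Aizenman and Molchanov \cite{AM}. Since $x\ge4$, constant factors can be absorbed in powers $x^C$.

\subsection{Cells and barriers}

Cell $i$ is the set $\{qi+1,\ldots,qi+q\}$. Let $v_i\in\R^q$ be the vector of values of $F$ on this cell. By \eqref{eq:rec},
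\begin{equation}\label{eq:Q}
v_i=Q_iv_{i-1},\qquad Q_i=-xU_i+J,
\end{equation}
where $(U_i)_{rr'}=a_{qi+r'}\mathbf 1_{r'\le r}$ and $J_{rr'}=\mathbf 1_{r'=q}$. The matrices $Q_i$ are independent and identically distributed. Each is a product of $q$ companion matrices of \eqref{eq:rec}. These companion matrices and their inverses have norm at most $Cx$, and $|\det Q_i|=x^q\prod_ra_{qi+r}$.

A \emph{block} is a set of consecutive cells. Its matrix is the ordered product of the corresponding $Q_i$.

\begin{lemma}\label{lem:triple}
Let $D$ be the matrix of a block of three cells. Then for all nonzero $y,v\in\R^q$,
\[
\E|y^TDv|^{-1/2}\le C(\|y\|\,\|v\|)^{-1/2}.
\]
\end{lemma}

\begin{proof}
By (A) we have $\E|\xi a_m+\xi'|^{-1/2}\le C\max(|\xi|,|\xi'|)^{-1/2}$ for real $\xi,\xi'$. The polynomial $y^TDv$ has degree at most one in each of its $3q$ variables. Integrating them one at a time gives $\E|y^TDv|^{-1/2}\le C|\xi|^{-1/2}$ for every coefficient $\xi$ of this polynomial. Consider the monomial formed by the $r$th coupling of the first cell and the $r'$th coupling of the third cell. By \eqref{eq:Q} its coefficient is $x^2v_r(y_{r'}+\cdots+y_q)$. For suitable $r$ and $r'$ this has modulus at least $c\|y\|\,\|v\|$.
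\end{proof}

For an invertible matrix $\Phi$ let $\kappa(\Phi)=\|{\wedge^2}\Phi\|/\|\Phi\|^2\le1$. This is the ratio of the second singular value to the first. We call a block a \emph{barrier} if its matrix satisfies $\kappa\le x^{-K}$. The constant $K\ge10$ is fixed by the next lemma. A family of blocks is \emph{separated} if there are at least six cells between any two of them.

\begin{lemma}\label{lem:barrier}
There is a choice of $K$ such that the following holds. Let $m<j$ in $I$, and fix a separated family of blocks in $[m+10q,j-10q]$. Let $\mathcal F$ be the $\sigma$-field generated by the couplings in these blocks, and let $\nu$ be the number of barriers among them. Then
\[
\E\big[\min(1,g(m,j;x))\,\big|\,\mathcal F\big]\le x^{C-\nu}.
\]
\end{lemma}

\begin{proof}
We may assume that $\nu\ge1$. Let $i_0$ and $i_1$ be the cells that contain $m-q$ and $j-1-q$. Among the cells $i_0+1,\ldots,i_1$ we mark the first three, the last three, and three on each side of every barrier. This gives $n=2\nu+2$ disjoint triples, none of which meets the family. Accordingly,
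\[
Q_{i_1}\cdots Q_{i_0+1}=D_n\Phi_{n-1}D_{n-1}\cdots\Phi_1D_1 ,
\]
where the $D_i$ belong to the triples and $\nu$ of the $\Phi_i$ belong to barriers. An empty product is the identity.

Condition on all couplings outside the triples. There are unit vectors $y_i$ with $\|\Phi_iv\|\ge\|\Phi_i\|\,|y_i^Tv|$ for all $v$. We apply Lemma \ref{lem:triple} to $D_n,\ldots,D_1$ in this order, and obtain for the conditional expectation
\[
\E|F_{j-1-q}|^{-1/2}\le C^n\Big(\|v_{i_0}\|\prod_i\|\Phi_i\|\Big)^{-1/2}.
\]
By Lemma \ref{lem:Pi}(a), $\Pi(m,j-1)$ is a $2\times2$ minor of two solutions of the recurrence relation, whose initial data at $m-p,\ldots,m$ have size at most $Cx$. The product of companion matrices over $(m,j-1]$ differs from $Q_{i_1}\cdots Q_{i_0+1}$ by at most $q$ factors at each end. Hence
\[
\Pi(m,j-1)\le x^{Cn}\prod_i\|{\wedge^2}\Phi_i\| .
\]
Since $|F_{m-q}|\le\|v_{i_0}\|$, the conditional expectation of $g^{1/2}$ is at most
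\[
x^{C_1n}\prod_i\kappa(\Phi_i)^{1/4}\le x^{C_1(2\nu+2)-K\nu/4},
\]
with $C_1$ independent of $K$. We take $K=8C_1+10$.
\end{proof}

\subsection{Barriers for bounded $x$}

We use two results on products of random matrices, both of which are also in \cite{BQ}. A semigroup in $GL_q(\R)$ is strongly irreducible if it preserves no finite union of proper nonzero subspaces. It is proximal if it contains a matrix with a simple eigenvalue of strictly largest modulus.
\begin{itemize}
\item The Zariski closure of a semigroup in $GL_q(\R)$ is a group. A strongly irreducible semigroup is proximal if its Zariski closure is proximal \cite{GM}.
\item If a law has compact support in $GL_q(\R)$, and the support generates a strongly irreducible proximal semigroup, then its largest Lyapunov exponent is simple \cite{GR}.
\end{itemize}

\begin{lemma}\label{lem:bounded}
For every $x_0$ there is an $n_0$ with the following property. For each $x\in[4,x_0]$ there is an $n\le n_0$ such that a block of $n$ cells is a barrier with probability at least $\frac12$.
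\end{lemma}

\begin{proof}
Fix $x$ and consider the semigroup generated by the support of the law of $Q_i$. It is strongly irreducible, since by Lemma \ref{lem:triple} the vector $Dv$ almost surely avoids any given proper subspace. The support of $(a_1,\ldots,a_q)$ is Zariski dense in $\R^q$. So the Zariski closure of the semigroup contains the matrix $Q$ of \eqref{eq:Q} for all nonzero values of the couplings. Let $Q'$ be obtained from $Q$ by doubling one coupling. Then $Q'Q^{-1}$ has determinant $2$ and differs from the identity by a matrix of rank one. Its eigenvalues are therefore $2,1,\ldots,1$.

By the two results above, $\kappa(Q_n\cdots Q_1)\to0$ almost surely. Choose $n$ with $\Prob(\kappa(Q_n\cdots Q_1)<x^{-K})>\frac12$. By continuity and Fatou's lemma the same $n$ works in a neighborhood of $x$. The lemma follows by compactness.
\end{proof}

\subsection{Barriers for large $x$}

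Large values of $x$ correspond to slow modes. Here we use that $-Q_i/x$ is close to the triangular matrix $U_i$. Choose $r_*\in\{1,\ldots,q\}$ with $\E\log a_{r_*}$ maximal. For a block $\mathfrak b$ of $|\mathfrak b|$ cells with matrix $\Phi$, and for $r\ne r_*$, put
\[
\Sigma_r(\mathfrak b)=\sum_{i\in\mathfrak b}\log\frac{a_{qi+r}}{a_{qi+r_*}},\qquad
\widehat\Phi=\frac{\Phi}{\prod_{i\in\mathfrak b}(-xa_{qi+r_*})}.
\]
Let $\ell$ be the power of two with $\ell\le\log x<2\ell$. Put $\theta=1/(10q^2)$ and $K'=2K+2$. We call $\mathfrak b$ \emph{$\ell$-regular} if $\ell\le|\mathfrak b|\le\ell^2$ and
\begin{equation}\label{eq:regular}
\Sigma_r(\mathfrak b')\le\theta\ell-K'\ell\,\frac{|\mathfrak b'|}{|\mathfrak b|}
\qquad\text{for all blocks $\mathfrak b'\subset\mathfrak b$ and all $r\ne r_*$.}
\end{equation}

\begin{lemma}\label{lem:regular}
The following hold for sufficiently large $\ell$.
\begin{itemize}
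\item[\rm(a)] If $|\mathfrak b|\le3\ell^2$ and $\Sigma_r(\mathfrak b')\le3\theta\ell$ for all blocks $\mathfrak b'\subset\mathfrak b$ and $r\ne r_*$, then $\frac12\le\|\widehat\Phi\|\le x$.
\item[\rm(b)] Every $\ell$-regular block is a barrier.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_1,\ldots,V_n$ be lower triangular $d\times d$ matrices with entries bounded by $C$. Suppose that every product of consecutive $V_i$ has diagonal entries of modulus at most $\rho$, where $\rho\ge1$. An entry of such a product is a sum over monotone sequences of indices, and each sequence has at most $d$ constant stretches. So every such product has norm at most $\rho'=Cn^d\rho^d$. If $\|V_i'-V_i\|\le C/x$ and $Cn\rho'/x\le\frac12$, then expanding in the differences gives
\begin{equation}\label{eq:perturb}
\|V_n'\cdots V_1'-V_n\cdots V_1\|\le\rho'\sum_{k\ge1}(Cn\rho'/x)^k\le2Cn\rho'^2/x .
\end{equation}
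In both applications we will have $n\le3\ell^2$ and $\rho^d\le e^{\ell/5}$. For large $\ell$ this implies that $\rho'\le e^{\ell/4}$ and that \eqref{eq:perturb} is at most $\frac12$.

(a) Take $V_i=U_i/a_{qi+r_*}$ and $V_i'=-Q_i/(xa_{qi+r_*})$, with $d=q$ and $\rho=e^{3\theta\ell}$. The $(r_*,r_*)$ entry of $V_n\cdots V_1$ is $1$, and both bounds follow.

(b) Take the second exterior powers of these matrices and multiply them by $e^{K'\ell/n}\le e^{K'}$, where $n=|\mathfrak b|$. The diagonal entries now correspond to pairs of distinct indices, at least one of which is not $r_*$. By \eqref{eq:regular} we can take $\rho=e^{2\theta\ell}$, and $d\le q^2$. We find $\|{\wedge^2}\widehat\Phi\|\le2e^{\ell/4-K'\ell}$. Together with (a) this gives $\kappa(\Phi)\le8e^{\ell/4-K'\ell}\le e^{-2K\ell}\le x^{-K}$.
\end{proof}

\begin{lemma}\label{lem:prob}
There are $c_0,\zeta\in(0,\frac12]$ such that the following hold for sufficiently large $\ell$.
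\begin{itemize}
\item[\rm(a)] A block of $\ell^2$ cells is $\ell$-regular with probability at least $c_0$.
\item[\rm(b)] In the noncritical case there is an $n_\ell\le C\ell$ such that a block of $n_\ell$ cells is $\ell$-regular with probability at least $1-x^{-\zeta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The terms of $\Sigma_r$ have nonpositive mean, so it is enough to obtain \eqref{eq:regular} for the centered sums. These form a random walk in $\R^p$. Its covariance is nondegenerate, because the $\log a_r$ are independent with positive variance. By Donsker's theorem the first $\ell^2$ steps of the walk, divided by $\ell$, converge to a nondegenerate Brownian motion on $[0,1]$. With positive probability every coordinate of this motion stays at distance less than $\theta/3$ from the function $s\mapsto-K's$. For the rescaled walk this event implies \eqref{eq:regular}.

(b) Choose $\gamma\in(0,1]$ with $\E\log(a_r/a_{r_*})<-\gamma$ for all $r\neq r_*$. Then choose $s\in(0,1]$ with $\E(e^\gamma a_r/a_{r_*})^s\le1$ for these $r$. Put $n_\ell=\lceil K'\ell/\gamma\rceil$. By Markov's inequality,
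\[
\Prob\big(\Sigma_r(\mathfrak b')>\theta\ell-\gamma|\mathfrak b'|\big)\le e^{-s\theta\ell}.
\]
So \eqref{eq:regular} fails with probability at most $pn_\ell^2e^{-s\theta\ell}$, and we can take $\zeta=s\theta/3$.
\end{proof}

We fix a power of two $\ell_0$ that is large enough for these lemmas and for the two proofs below, and we put $x_0=e^{\ell_0}$.

\subsection{Decay estimates}

\begin{proposition}\label{prop:decay}
For $x\ge4$ and $m<j$ in $I$,
\begin{equation}\label{eq:decay}
\E\min(1,g(m,j;x))\le x^Ce^{-c(j-m)/\log^2x}.
\end{equation}
In the noncritical case the right-hand side can be replaced by $x^Ce^{-c(j-m)}$.
\end{proposition}

\begin{proof}
For any $n$, the interval $[m+10q,j-10q]$ contains a separated family of $k\ge c(j-m)/n-C$ blocks of $n$ cells. These blocks are independent. If each is a barrier with probability at least $\chi$, then by Lemma \ref{lem:barrier} the expectation is at most $x^C(1-\chi+\chi/x)^k$.

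For $x\le x_0$ we use Lemma \ref{lem:bounded}, with $n\le n_0$ and $\chi=\frac12$. For $x>x_0$ we use $n=\ell^2$ and $\chi=c_0$, and this proves \eqref{eq:decay}. In the noncritical case we use instead $n=n_\ell$ and $\chi=1-x^{-\zeta}$. Then $1-\chi+\chi/x\le x^{-\zeta/2}$ and $k\ge c(j-m)/\log x-C$, which gives the stronger bound.
\end{proof}

To remove the factor $x^C$ in the noncritical case, we need to know that slow modes are rare. Let $\Omega_j(x)$ be the event that $P(x)=0$ for some value of $a_j$ in $[a_-,a_+]$, the other couplings being kept fixed.

\begin{lemma}\label{lem:wegner}
Suppose that the chain is noncritical, and that the distance from $j$ to the ends of $I$ is at least $C\log x$. Then $\Prob(\Omega_j(x))\le Cx^{-\zeta}$.
\end{lemma}

\begin{proof}
We may assume that $x>x_0$. On each side of the cell of $j$ take a block of $n_\ell$ cells, followed by a block of three cells. Then
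\[
P(x)=y^TD_2\Phi_2Q\Phi_1D_1v ,
\]
where $Q$ belongs to the cell of $j$, and the nonzero vectors $y$ and $v$ depend only on the couplings further out. With probability at least $1-2x^{-\zeta}$ both long blocks are $\ell$-regular. We work on this event, and condition on all couplings except $a_j$ and those of $D_1$ and $D_2$.

By Lemma \ref{lem:regular} there are unit vectors $y_i,z_i$ with $\widehat\Phi_i=\|\widehat\Phi_i\|\,y_iz_i^T+O(x^{1-K})$, and $\|\widehat\Phi_i\|\le x$. Hence
\[
\widehat\Phi_2\widehat Q\widehat\Phi_1=\xi(a_j)\,y_2z_1^T+O(x^{2-K})
\]
with a scalar $\xi(a_j)$, uniformly for $a_j\in[a_-,a_+]$. For each such $a_j$, Lemma \ref{lem:regular}(a) applies to the union of the long blocks and the cell of $j$. Therefore $|\xi(a_j)|\ge\frac14$. Since $\|D_i\|\le Cx^3$, the event $\Omega_j(x)$ implies
\[
\frac{|y^TD_2y_2|}{\|y\|}\cdot\frac{|z_1^TD_1v|}{\|v\|}\le Cx^{8-K}\le Cx^{-2}.
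\]
One of the two factors is then at most $C/x$. By Lemma \ref{lem:triple} and Markov's inequality this has probability at most $Cx^{-1/2}$.
\end{proof}

\section{Proofs of Theorems \ref{th:modes}--\ref{th:energy}}\label{sec:proofs}

\subsection{Reduction to the modes}

For the modes of $H_M$ define
\[
\delta_k=\delta_k(L)=\min\Big\{1,\ \sum_{m\le0}\|N_{k,m}\|,\ \sum_{m>L}\|\widetilde N_{k,m}\|\Big\}.
\]
The operator $N_{k,m}$ is supported in $[m,\infty)$, and $\widetilde N_{k,m}$ is supported in $(-\infty,m+p]$. Thus $d_k(L)\le\delta_k$. Let $\Lambda_M$ be defined as $\Lambda$, but for the dynamics of $H_M$. Then $\Lambda\le\liminf_M\Lambda_M$. By Fatou's lemma it is enough to bound $\liminf_M\E\Lambda_M$.

\begin{lemma}\label{lem:reduce}
For $0<t<\infty$ and $s\in\R$ we have
\begin{align}
\Lambda_M(t,L)&\le4\sum_k\min(1,t\varepsilon_k)\,\delta_k(L),\label{eq:LR}\\
\left\|e^{isH_M}H_M^-e^{-isH_M}-H_M^-\right\|&\le2\sum_k\varepsilon_k\,\delta_k(0).\label{eq:energy}
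\end{align}
\end{lemma}

\begin{proof}
Let $A$, $B$ and $s$ be as in the definition of $\Lambda_M$. By \eqref{eq:modes}, $e^{isH_M}$ is the product of the commuting unitaries $\cos(s\varepsilon_k)+i\sin(s\varepsilon_k)N_k$. For each $k$, at least one of $\|[N_k,A]\|$ and $\|[N_k,B]\|$ is at most $2\delta_k$. Let $V_1$ be the product of the unitaries for which the first of these holds, and let $V_2$ be the product of the others. Since $[A,B]=0$,
\[
\|[e^{isH_M}Ae^{-isH_M},B]\|=\|[V_1AV_1^*,V_2^*BV_2]\|\le2\|[V_1,A]\|+2\|[V_2,B]\| .
\]
Estimating the last two commutators factor by factor gives \eqref{eq:LR}.

Let $\mathcal E$ be the average over conjugations by all products of the $\sigma^z_m$ with $m\in I$, $m\le0$. This is a contraction. It annihilates $\eta_\pi$ if $\pi_-\le0$, and it fixes $\eta_\pi$ otherwise. Therefore $H_M^-=H_M-\sum_k\varepsilon_k\mathcal EN_k$, and
\[
\|\mathcal EN_k-N_k\|\le\sum_{m\le0}\|N_{k,m}\|,\qquad
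\|\mathcal EN_k\|\le\min\Big\{1,\sum_{m>0}\|\widetilde N_{k,m}\|\Big\}.
\]
So $H_M^-$ is within distance $\sum_k\varepsilon_k\delta_k(0)$ of an operator that commutes with $H_M$. This proves \eqref{eq:energy}.
\end{proof}

\subsection{Averaging over one coupling}

The estimates of Section \ref{sec:random} are for fixed $x$, whereas the zeros $x_k$ are random. We pass from one to the other by trading a coupling for the spectral parameter, as is done for random Schr\"odinger operators in \cite{Ai,KS}.

\begin{lemma}\label{lem:average}
For $j\in I$, let $\varphi_j(x)\ge0$ be a measurable function of $x$ and of the couplings other than $a_j$. Then
\[
\E\sum_k\min_{j\in I}\varphi_j(x_k)\le C\sum_{j\in I}\int_4^\infty\E\big[\varphi_j(x)\mathbf 1_{\Omega_j(x)}\big]\frac{\ud x}{x}.
\]
\end{lemma}

\begin{proof}
Put $w_k(j)=-\partial\log x_k/\partial\log a_j$. Since $P$ depends only on the products $xa_j$, we have $\sum_jw_k(j)=1$. Hence
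\[
\sum_k\min_j\varphi_j(x_k)\le\sum_j\sum_k|w_k(j)|\,\varphi_j(x_k).
\]
Fix $j$ and all couplings except $a_j$. Then $P=P_0-a_jP_1$ with polynomials $P_0$ and $P_1\not\equiv0$ that do not depend on $a_j$. If $P_1(x_k)=0$ then $w_k(j)=0$. The other zeros solve $\psi(x)=a_j$ with $\psi=P_0/P_1$, and for them $|w_k(j)|=a_j/(x_k|\psi'(x_k)|)$. Let $f_j$ be the density of $a_j$. The change of variables $a_j=\psi(x)$ gives
\[
\int\sum_k|w_k(j)|\,\varphi_j(x_k)f_j(a_j)\ud a_j=\int_4^\infty\varphi_j(x)\,\psi(x)f_j(\psi(x))\frac{\ud x}{x}.
\]
Finally, $\psi(x)f_j(\psi(x))\le C\,\mathbf 1_{\Omega_j(x)}$.
\end{proof}

By Proposition \ref{prop:tail} we have $\delta_k\le C\sum_{m\le0}\min(1,g(m,j;x_k))$ for every $j>L/2$. For $j\le L/2$ we use the mirror image, which is a sum over $m>L$. For any measurable function $\omega\ge0$, Lemma \ref{lem:average} then gives
\begin{multline}\label{eq:main}
\E\sum_k\omega(x_k)\delta_k\le C\int_4^\infty\omega(x)\sum_{m\le0,\ j>L/2}\E\big[\min(1,g(m,j;x))\mathbf 1_{\Omega_j(x)}\big]\frac{\ud x}{x}\\
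+\text{(mirror term)}.
\end{multline}
Reflection preserves assumption (A) and noncriticality. So the mirror term obeys the same estimates as the first term, and we only discuss the first.

The sum in \eqref{eq:main} contains at most $d$ pairs with $j-m=d$, and only values $d>L/2$ occur. Since $\sum_dd\min(1,x^Ce^{-cd/\log^2x})\le C\log^6x$, we obtain from \eqref{eq:decay} that
\begin{equation}\label{eq:crude}
\E\sum_k\omega(x_k)\delta_k\le C\int_4^\infty\omega(x)\log^6x\,\frac{\ud x}{x},
\end{equation}
uniformly in $L$ and $M$.

\subsection{Proofs of Theorems \ref{th:modes} and \ref{th:energy}}

\begin{proof}[Proof of Theorem \ref{th:modes}]
Let $\omega$ be the indicator function of $[4,\varepsilon^{-2}]$. By \eqref{eq:main} and \eqref{eq:decay}, the expectation in the theorem is at most
\[
C\int_4^{\varepsilon^{-2}}x^C\sum_{d>L/2}de^{-cd/\log^2x}\,\frac{\ud x}{x}\le C\varepsilon^{-C}e^{-cL/\log^2\varepsilon}.\qedhere
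\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}]
Combine \eqref{eq:energy} with \eqref{eq:crude} for $L=0$ and $\omega(x)=x^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:zero}}

\begin{proof}
Fix $L$ and $t<\infty$. In view of \eqref{eq:LR} we take $\omega(x)=\min(1,tx^{-1/2})$. By \eqref{eq:crude}, the contribution of $x>M^2$ tends to zero as $M\to\infty$.

For $x\le M^2$ we use \eqref{eq:main} with $\omega\le1$. If $j$ is within distance $C\log M$ of an end of $I$, then $j-m\ge M$ for large $M$. By Proposition \ref{prop:decay} these terms contribute at most $M^Ce^{-cM}$, which also tends to zero. For the remaining terms both Proposition \ref{prop:decay} and Lemma \ref{lem:wegner} apply. A weighted geometric mean of the two bounds gives
\[
\E\big[\min(1,g)\mathbf 1_{\Omega_j(x)}\big]\le\min\big(x^Ce^{-c(j-m)},Cx^{-\zeta}\big)\le Cx^{-\zeta/2}e^{-c'(j-m)}
\]
with a constant $c'>0$. After summation and integration we find $\limsup_M\E\Lambda_M(t,L)\le Ce^{-cL}$, with constants that do not depend on $t$. The theorem follows by monotone convergence as $t\to\infty$.
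\end{proof}

\subsection{Proof of Theorem \ref{th:cone}}

\begin{proof}
Put $\lambda=\max(\log t,L^{1/3})$. We have to show that $\E\Lambda_M(t,L)\le Ce^{-cL/\lambda^2}$. Since $\Lambda_M\le2$, we may assume that $L\ge C_2\lambda^2$ for a large constant $C_2$.

Let $\ell$ run through the powers of two in $[\ell_0,4\lambda]$. For each $\ell$ fix a separated family of at least $cL/\ell^2$ blocks of $\ell^2$ cells in $[10q,L/2-10q]$. Let $\cG_\ell$ be the event that at least a fraction $c_0/2$ of these blocks is $\ell$-regular. By Lemma \ref{lem:prob}(a) and Hoeffding's inequality, $\cG_\ell$ fails with probability at most $e^{-cL/\ell^2}$. Let $\cG$ be the intersection of all $\cG_\ell$ and of their mirror images in the right half of $[1,L]$. Then $\cG$ fails with probability at most $Ce^{-cL/\lambda^2}$. By \eqref{eq:LR} it remains to estimate
\[
\E\Big[\mathbf 1_{\cG}\sum_k\min(1,tx_k^{-1/2})\,\delta_k\Big].
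\]
We distinguish three ranges of $x_k$.

\paragraph{Range 1: $x>e^{4\lambda}$.}
By \eqref{eq:crude} the contribution is at most $Cte^{-2\lambda}\lambda^6\le Ce^{-\lambda/2}$. This is enough, because $\lambda\ge L/\lambda^2$.

\paragraph{Range 2: $x\le x_0$.}
By \eqref{eq:main} and \eqref{eq:decay} the contribution is at most $Ce^{-cL}$.

\paragraph{Range 3: $\ell\le\log x<2\ell$ with $\ell_0\le\ell\le4\lambda$.}
The event $\cG_\ell$ does not involve any $a_j$ with $j>L/2$. Its indicator function can therefore be included in $\varphi_j$ in Lemma \ref{lem:average}, and so in the expectation on the right of \eqref{eq:main}. The same holds for the mirror event and $j\le L/2$. On $\cG_\ell$ the family contains at least $cL/\ell^2$ barriers, by Lemma \ref{lem:regular}(b). For $m\le0$ and $j>L/2$, Lemma \ref{lem:barrier} then gives
\[
\E\big[\min(1,g(m,j;x))\mathbf 1_{\cG_\ell}\big]\le e^{C\ell-cL/\ell}.
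\]
The geometric mean of this bound and \eqref{eq:decay} is at most $\exp(C\ell-cL/\ell-c(j-m)/\ell^2)$. Summation over $m$ and $j$ and integration over $x$ lead to the bound $C\ell^5e^{C\ell-cL/\ell}$. Since $\ell^2\le16L/C_2$, this is at most $Ce^{-cL/(2\ell)}$ if $C_2$ is large enough. The sum over $\ell$ is at most $Ce^{-cL/\lambda}$.

Adding the three contributions completes the proof.
\end{proof}

\end{document}
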